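\documentclass[fleqn]{article}

\usepackage{amsmath,amssymb,amsthm}

\title{The iterated lower bound formulas of all reflective proof systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\newtheorem{cl}[thm]{Claim}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\LB}{\mathrm{LB}}
\newcommand{\Con}{\mathrm{Con}}
\newcommand{\Res}{\mathsf{Res}}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\coNP}{\mathsf{coNP}}
\newcommand{\Poly}{\mathsf{P}}
\newcommand{\PHP}{\mathrm{PHP}}
\newcommand{\ILB}{\mathbf{ILB}}
\newcommand{\Dec}{\mathbf{Dec}}
\newcommand{\F}{\mathbb{F}_2}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\maketitle

\begin{abstract}
We prove the Iterated Lower Bound Hypothesis of Santhanam and Tzameret for every reflective proof system that simulates Resolution, including Frege and Extended Frege, assuming that distance from a random linear code cannot be certified in $\NP$.
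One distribution on $3$-CNFs supplies hard formulas for all of these systems.
We also prove, without any assumption, that the hypothesis is false if the circuits verifying proofs may be chosen freely, and that its version for reflective systems implies that Resolution is not weakly automatable.
\end{abstract}

\section{Introduction}

Let $R$ be a propositional proof system.
For a formula $\varphi$ and a number $s$, there is a propositional formula $\mathrm{lb}_R(\varphi, s)$ which is a tautology exactly when $\varphi$ has no $R$-proof of length at most $s$.
The construction can be applied to its own output.
If $s$ is a function of the length of the formula, we write $\mathrm{lb}^k_R(\varphi, s)$ for the result of $k$ applications.
Santhanam and Tzameret \cite{ST} proposed these formulas as hard candidates for strong proof systems, in the following form.

\begin{description}
	\item [Iterated Lower Bound Hypothesis:] If $R$ is reasonably strong and not polynomially bounded, then there is a sequence $\{\varphi_n\}$ such that, for every constant $k$, the formulas $\mathrm{lb}^k_R(\varphi_n, n^{\omega(1)})$ are tautologies without polynomial-size $R$-proofs.
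\end{description}

The hypothesis is a finite analogue of the second incompleteness theorem.
It says that $R$ cannot efficiently prove a certain true lower bound on itself, nor the lower bound expressing this inability, and so on.

Santhanam and Tzameret verified it for Resolution, using the lower bounds for refutation statements of Atserias and M\"uller \cite{AM} and Garl\'ik \cite{Gar}.
They also gave conditional evidence for other systems, drawing on a conjecture of Rudich \cite{Rud}.
Recently the hypothesis was obtained for $\Res(k)$, assuming exponential lower bounds for the onto weak pigeonhole principle in $k$-DNF resolution \cite{WPHP}.
Hardness results for a single application of the construction are found in \cite{PS, AARK}.
The arguments for Resolution and $\Res(k)$ start from a lower bound for the system itself, and no such bound is available for Frege systems.
To our knowledge, the hypothesis has not been derived for Frege or Extended Frege, let alone for all strong systems, from an assumption that does not mention proofs.

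We consider two questions.
\begin{itemize}
	\item [Q1] Does one computational assumption imply the hypothesis for all strong proof systems at once?
	\item [Q2] Which conditions on the system, and on the way its proofs are verified, does the hypothesis require?
\end{itemize}

We call $R$ \textit{reflective} if it has short proofs of $\mathrm{lb}_R(\varphi, s)$ whenever $\varphi$ is not a tautology.
Frege and Extended Frege are reflective, since they prove their own reflection principles.
In Section \ref{Sec:Pair}, we prove the hypothesis for every reflective system whose canonical pair is not contained in a disjoint $\coNP$ pair.
In Section \ref{Sec:Code}, we show that the canonical pair of Resolution already has this property, provided that two decoding problems for random linear codes admit no efficient certificates of unsolvability on average.
Under that assumption the hypothesis therefore holds for every reflective system that simulates Resolution, and almost all members of an explicit family of $3$-CNFs witness it.
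This answers Q1.

In Section \ref{Sec:Fail}, we construct circuits that recognize exactly the Resolution proofs but for which the hypothesis fails.
This result is unconditional.
Hence, if ``reasonably strong'' refers only to properties of the set of proofs that Resolution has, the hypothesis is false as stated, and a condition on the verifier, such as reflectivity, has to be added.
This answers Q2.
Appendix \ref{Sec:Con} treats systems that do not prove their own consistency.

Our positive answer is conditional, and we do not prove the hypothesis outright.
There is a reason for this.
We also show in Section \ref{Sec:Fail} that the hypothesis for all reflective systems implies that Resolution is not weakly automatable, and hence that $\Poly \neq \NP$.

\section{Preliminaries}\label{Sec:Pre}

We work with refutations of CNFs; negation translates everything into proofs of DNF tautologies.
A CNF is a finite set of clauses in the variables $v_1, v_2, \ldots$, and is identified with a binary code of length $|F| \geq 2$.
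A \textit{proof system} is a polynomial-time relation $R(F, \pi)$ such that $F$ is unsatisfiable if and only if $R(F, \pi)$ holds for some $\pi$.
Such a $\pi$ is an \textit{$R$-refutation} of $F$.
Let $\ell_R(F)$ be the least length of an $R$-refutation of $F$, with $\ell_R(F) = \infty$ for satisfiable $F$.
We say that $R$ \textit{simulates} $Q$ if there is a constant $a$ such that $\ell_R(F) \leq (\ell_Q(F) + |F|)^a$ for all $F$.

Our circuits have AND and OR gates of arbitrary fan-in, and wires may be negated.
The \textit{defining clauses} of a gate $g = l_1 \lor \cdots \lor l_r$ are $\neg g \lor l_1 \lor \cdots \lor l_r$ and $g \lor \neg l_i$ for $i \leq r$.
Those of an AND gate are dual.

\begin{defn}\label{Def:LB}\leavevmode
\begin{itemize}
	\item A \textit{presentation} of $R$ is a family of circuits $C_{N, s}(x, y)$, constructible in time polynomial in $N + s$, with $|x| = N$, $|y| = s + 1$, and every input read by some gate.
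	It is required that $C_{N, s}(F, y) = 1$ if and only if $y = \pi 1 0^{s - |\pi|}$ for some $R$-refutation $\pi$ of $F$ with $|\pi| \leq s$.
	\item The CNF $\LB_R(F, s)$ consists of the defining clauses of all gates of $C_{|F|, s}$, the unit clauses fixing $x$ to $F$, and the unit clause asserting the output.
	The inputs $y_1, \ldots, y_{s+1}$ are represented by $v_1, \ldots, v_{s+1}$.
	\item For a function $s$, let $\LB_R^0(F, s) := F$ and $\LB_R^{k+1}(F, s) := \LB_R(G, s(|G|))$, where $G = \LB_R^k(F, s)$.
\end{itemize}
\end{defn}

From now on a proof system comes with a presentation, and we omit the subscript $R$ when it is clear.
Outside Section \ref{Sec:Fail}, we use only the following three properties, so the results hold for any other encoding that has them.
\begin{description}
	\item [$\mathbf{L1}$:] $\LB(F, s)$ is computable in time polynomial in $|F| + s$.
	\item [$\mathbf{L2}$:] $\LB(F, s)$ is satisfiable if and only if $\ell(F) \leq s$.
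	\item [$\mathbf{L3}$:] $|\LB(F, s)| \geq \max\{|F|, s\}$.
\end{description}

\begin{defn}
A proof system is \textit{reflective} if there is a constant $q$ such that $\ell(\LB(F, s)) \leq |\LB(F, s)|^q$ for all satisfiable $F$ and all $s \geq 1$.
We call $q$ a \textit{reflection exponent}.
\end{defn}

In modal notation, this is closure under the rule $\dfrac{\neg A}{\neg \Box A}$, which together with necessitation axiomatizes the logic of Rosser provability predicates (Kurahashi \cite{Kur}).
It is a weak consequence of the usual reflection principle, which refutes the statement that $y$ is a refutation of $x$ and $z$ satisfies $x$.
Indeed, substituting $F$ for $x$ and a satisfying assignment for $z$ leaves the statement that $y$ refutes $F$.
With their usual presentations, Extended Frege (Cook \cite{Coo}) and Frege (Buss \cite{Bus91}) have polynomial-size proofs of their reflection principles and are closed under substitution of constants.
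So they are reflective.

The bound $n^{\omega(1)}$ in the hypothesis may be read either as one superpolynomial function or as every sufficiently large polynomial.
The next definition covers both readings.

\begin{defn}
Let $1 \leq c \leq j$ be integers.
\begin{itemize}
	\item A CNF $G$ is a \textit{$(c, j)$-iterate} of $F$ of \textit{depth} $k$ if there are CNFs $F = G_0, G_1, \ldots, G_k = G$ and integers $c_0, \ldots, c_{k-1} \in [c, j]$ such that $G_{i+1} = \LB(G_i, |G_i|^{c_i})$ for all $i < k$.
	\item $F$ is \textit{$(c, j)$-hard} if every $(c, j)$-iterate $G$ of $F$ of depth at most $j$ satisfies $|G|^j < \ell(G) < \infty$.
	\item A proof system \textit{satisfies $\ILB$} if there is a $c$ such that for every $j \geq c$ some CNF is $(c, j)$-hard.
\end{itemize}
\end{defn}

\begin{prop}\label{Prop:read}
Suppose that $F_u$ is $(c, j_u)$-hard for each $u$, and $j_u \to \infty$.
Then $|F_u| \to \infty$.
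Moreover, the following holds for $s(N) = N^d$ with any fixed integer $d \geq c$, and also for some nondecreasing $s(N) = N^{\omega(1)}$:
for every $k$ and all sufficiently large $u$, the CNF $G = \LB^k(F_u, s)$ is unsatisfiable and $\ell(G) > |G|^{j_u}$.
\end{prop}
\begin{proof}
A fixed $F$ satisfies $|F|^j < \ell(F) < \infty$ for only finitely many $j$.
Hence $|F_u| \to \infty$.
For $s(N) = N^d$, the assertion holds as soon as $j_u \geq \max\{d, k\}$.

Let $h_u$ be the greatest length of a $(c, j_u)$-iterate of $F_u$ of depth at most $j_u$.
Put $g(N) := \min\{j_u \mid h_u \geq N\}$ and $s(N) := N^{g(N)}$.
The function $g$ is nondecreasing, and it is unbounded because $j_u \to \infty$.
For $N \leq h_u$ we have $c \leq g(N) \leq j_u$.
By induction on $k \leq j_u$, it follows that $\LB^k(F_u, s)$ is a $(c, j_u)$-iterate of $F_u$ of depth $k$.
\end{proof}

Thus $\ILB$ yields the conclusion of the hypothesis under either reading.

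The \textit{canonical pair} of $R$, introduced by Razborov \cite{Raz}, consists of the disjoint $\NP$ sets
\[
	X_R := \{(F, 1^s) \mid \ell_R(F) \leq s\} \quad \text{and} \quad Y := \{(F, 1^s) \mid F\ \text{is satisfiable}\}.
\]
A disjoint pair is \textit{$\Poly$-separable} if some set in $\Poly$ includes the first component and misses the second.
We call it \textit{$\coNP$-separable} if its components are included in two disjoint $\coNP$ sets.
Separability of either kind is inherited by any pair that is many-one reducible to the given one in polynomial time.
A system is \textit{weakly automatable} if and only if its canonical pair is $\Poly$-separable \cite{Pud, AB}; the reader may take this as the definition.

Let $\Res$ be Resolution with the weakening rule.
We code its refutations by strings that begin with $1$ and are at least as long as the number of clauses.
Let $\PHP_M$ be the usual CNF saying that $M + 1$ pigeons sit in $M$ holes with no two in the same hole.
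We use the following facts, the first two of which are elementary.

\begin{fact}\label{Fact}\leavevmode
\begin{enumerate}
	\item If a set of clauses implies a clause $D$, and they involve $v$ variables in all, then $D$ has a $\Res$-derivation from the set with at most $2^{v+2}$ clauses.
	\item If $F$ has a $\Res$-refutation with $L$ clauses, then every restriction of $F$ has one with at most $L$ clauses.
	\item \textup{(Haken \cite{Hak})} There are a rational $\varepsilon > 0$ and $M_0 \geq 2$ such that, for $M \geq M_0$, every $\Res$-refutation of $\PHP_M$ has more than $2^{\varepsilon M}$ clauses.
	\item \textup{(Buss \cite{Bus87})} $\PHP_M$ has Frege refutations of size polynomial in $M$.
\end{enumerate}
\end{fact}

\section{Iterated lower bound formulas and canonical pairs}\label{Sec:Pair}

Throughout this section, $R$ is reflective with reflection exponent $q$, and $c \geq q$.
A CNF $G$ is \textit{$c$-easy} if $\ell(G) \leq |G|^c$.
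The lower bound operation exchanges easy formulas and satisfiable formulas.
This alternation already appears in \cite{ST}.

\begin{prop}\label{Prop:alt}
Let $G$ be a $(c, j)$-iterate of $F$ of depth $k$.
\begin{enumerate}
	\item If $F$ is satisfiable and $k$ is even, then $G$ is satisfiable.
	\item If $F$ is $c$-easy and $k$ is odd, then $G$ is satisfiable.
\end{enumerate}
\end{prop}
\begin{proof}
Let $d \geq c$.
If $H$ is $c$-easy, then $\LB(H, |H|^d)$ is satisfiable by $\mathbf{L2}$.
If $H$ is satisfiable, then $\LB(H, |H|^d)$ is $c$-easy because $c \geq q$.
Both clauses follow by induction on $k$.
\end{proof}

We use the alternation in the opposite direction.
A short refutation of an iterate is a certificate about $F$ itself, and the parity of the depth tells us what it certifies.

\begin{prop}\label{Prop:EO}
For each $j \geq c$, there are $\NP$ sets $E_j$ and $O_j$ of CNFs such that:
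\begin{enumerate}
	\item $E_j$ contains no satisfiable CNF;
	\item $O_j$ contains no $c$-easy CNF;
	\item every CNF outside $E_j \cup O_j$ is $(c, j)$-hard.
\end{enumerate}
\end{prop}
\begin{proof}
Let $E_j$ be the set of all $F$ having a $(c, j)$-iterate $G$ of even depth at most $j + 1$ with $\ell(G) \leq |G|^j$.
Define $O_j$ in the same way with odd depth.
For fixed $j$, each $F$ has a bounded number of such iterates, and by $\mathbf{L1}$ they are computable in polynomial time.
So $E_j, O_j \in \NP$.
Clauses 1 and 2 follow from Proposition \ref{Prop:alt}, since a satisfiable CNF has no refutation.

Let $F \notin E_j \cup O_j$, and let $G$ be a $(c, j)$-iterate of $F$ of depth at most $j$.
Then $\ell(G) > |G|^j$.
If $G$ were satisfiable, then $G' := \LB(G, |G|^c)$ would be an iterate of depth at most $j + 1$ with $\ell(G') \leq |G'|^q \leq |G'|^j$.
This is impossible, and so $\ell(G) < \infty$.
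\end{proof}

\begin{thm}[The separation criterion]\label{Thm:pair}
If $R$ is reflective and its canonical pair is not $\coNP$-separable, then $R$ satisfies $\ILB$.
\end{thm}
\begin{proof}
Take $c = q$.
Suppose that for some $j \geq c$ there is no $(c, j)$-hard CNF.
By Proposition \ref{Prop:EO}.3, every CNF belongs to $E_j \cup O_j$.
Hence
\[
	X' := \{(F, 1^s) \mid \LB(F, s) \notin E_j\} \quad \text{and} \quad Y' := \{(F, 1^s) \mid \LB(F, s) \notin O_j\}
\]
are disjoint $\coNP$ sets.
If $\ell(F) \leq s$, then $\LB(F, s)$ is satisfiable, and so $(F, 1^s) \in X'$.
If $F$ is satisfiable, then $\LB(F, s)$ is $c$-easy, and so $(F, 1^s) \in Y'$.
Thus the canonical pair is $\coNP$-separable, a contradiction.
\end{proof}

\begin{cor}\label{Cor:pair}\leavevmode
\begin{enumerate}
	\item If the canonical pair of $Q$ is not $\coNP$-separable, then every reflective system that simulates $Q$ satisfies $\ILB$.
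	\item If some disjoint $\NP$ pair is not $\coNP$-separable, then there is a $Q$ such that every reflective system that simulates $Q$ satisfies $\ILB$.
\end{enumerate}
\end{cor}
\begin{proof}
1. If $R$ simulates $Q$ with constant $a$, then $(F, 1^s) \mapsto (F, 1^{(s + |F|)^a})$ reduces the canonical pair of $Q$ to that of $R$.

2. Let $(U, V)$ be such a pair.
From a string $z$, compute in polynomial time a CNF $F_z$ that is satisfiable if and only if $z \in V$.
Let $Q$ accept all $\Res$-refutations, and also accept $z$ together with a certificate for $z \in U$ as a refutation of $F_z$.
This is sound because $U \cap V = \emptyset$.
For a suitable polynomial $p$, the map $z \mapsto (F_z, 1^{p(|z|)})$ reduces $(U, V)$ to the canonical pair of $Q$.
Now apply clause 1.
\end{proof}

\section{Hardness for all reflective systems}\label{Sec:Code}

In Corollary \ref{Cor:pair}.2 we have no control over $Q$.
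In this section we bring $Q$ down to Resolution.

Let $w = w(u)$ be either $\lceil \log_2 u \rceil$ or $\lfloor \sqrt{u} \rfloor$, where $u \geq 2$.
Put
\[
	t := w + 1, \quad n := u^4, \quad r := t(n + 1), \quad m := \text{the least prime} \geq u^5.
\]
We consider two problems, whose instances are understood to include $1^u$.
\begin{description}
	\item [Syndrome decoding:] An instance is $(H, \sigma) \in \F^{r \times m} \times \F^r$. It is \textit{solvable} if $\sigma$ is a sum of at most $w$ distinct columns of $H$.
	\item [Noisy linear equations:] An instance is $(A, b) \in \F^{tm \times n} \times \F^{tm}$. It is \textit{solvable} if $Ax$ and $b$ differ in at most $u^2$ coordinates for some $x \in \F^n$.
\end{description}
By counting, a uniformly random instance of either problem is unsolvable with probability tending to $1$.
Our assumption says that this can almost never be certified.

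\begin{defn}
$\Dec(w)$ is the following statement: for each of the two problems, every $\NP$ set that contains no solvable instance contains a uniformly random instance with probability tending to $0$ as $u \to \infty$.
\end{defn}

This is hardness in the sense of Rudich's demi-bits \cite{Rud}, and it is required only against uniform polynomial time.
Both problems ask whether a word is close to a random linear code.
The first is also known as $w$-XOR, and the second is learning parity with noise.
Information set decoding \cite{Pra} takes roughly $(u/w)^w$ and $\exp(u/w)$ steps on them, respectively.
We know of no use of nondeterminism that brings either bound down to a polynomial.
For $w = \lfloor \sqrt{u} \rfloor$, both problems have inverse polynomial noise rate, and both bounds are exponential in a power of $u$.

We now define the hard formulas.
An \textit{array} $I$ consists of vectors $a_{p, i} \in \F^n$ and bits $b_{p, i}$, for $1 \leq p \leq t$ and $i \in \Z_m$.
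We regard it as a table of linear equations with $t$ rows and $m$ columns.

\begin{defn}\leavevmode
\begin{itemize}
	\item $I$ is \textit{consistent} if there is an $x \in \F^n$ such that, for each $i$, at most one $p$ satisfies $\langle a_{p, i}, x \rangle \neq b_{p, i}$.
	\item $I$ is \textit{contradictory} if there is an $S \subseteq \Z_m$ with $|S| \leq w$ such that $\sum_{i \in S} a_{p, i} = 0$ and $\sum_{i \in S} b_{p, i} = 1$ for every $p$.
	\item The $3$-CNF $F_I$ has variables $x_l$ for $1 \leq l \leq n$, $z_{p, i, l}$ for $0 \leq l \leq n$, and $e_{p, i}$.
	Its clauses are $\neg e_{p, i} \lor \neg e_{p', i}$ for $p \neq p'$, together with the clauses expressing the following equations over $\F$:
	\[
		z_{p, i, 0} = 0, \quad z_{p, i, l} = z_{p, i, l-1} + (a_{p, i})_l \, x_l, \quad e_{p, i} = z_{p, i, n} + b_{p, i}.
	\]
\end{itemize}
\end{defn}

The equations force $e_{p, i} = \langle a_{p, i}, x \rangle + b_{p, i}$.
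So $F_I$ is satisfiable if and only if $I$ is consistent.
Also, $F_I$ is computable in time polynomial in $u$, and $|F_I| \geq u$.

A short hidden linear dependency is the trapdoor of Alekhnovich's cryptosystem \cite{Ale}.
Hidden sets of logarithmic size are used in \cite{ABW}, and $w$-XOR is combined with noisy equations in \cite{ASSVV}.
Families of short violated dependencies serve as witnesses of unsatisfiability in \cite{FKO}, and the use of cryptography to obtain hard canonical pairs goes back to Kraj\'i\v{c}ek and Pudl\'ak \cite{KP}.
In our arrays, the same dependency is repeated in $w + 1$ rows.
This makes the contradiction a small pigeonhole principle, and it lets us reduce from single instances of the two problems, with no hybrid argument.

\begin{thm}[The iterated lower bound theorem]\label{Thm:main}
Let $R$ be a reflective proof system, and suppose that one of the following holds:
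\begin{enumerate}
	\item $w = \lceil \log_2 u \rceil$, $\Dec(w)$ is true, and $R$ simulates $\Res$;
	\item $w = \lfloor \sqrt{u} \rfloor$, $\Dec(w)$ is true, and $R$ simulates Frege.
\end{enumerate}
Then there is a $c$ such that for every $j \geq c$, the probability that $F_I$ is $(c, j)$-hard for a uniformly random array $I$ tends to $1$ as $u \to \infty$.
\end{thm}

\begin{proof}
We first show that contradictory arrays give easy formulas.

\begin{cl}\label{Cl:easy}
If $I$ is contradictory, then $F_I$ has a refutation of length $u^{O(1)}$, in $\Res$ when $w = \lceil \log_2 u \rceil$, and in Frege when $w = \lfloor \sqrt{u} \rfloor$.
\end{cl}
\begin{proof}
Let $S$ witness that $I$ is contradictory.
Note that $S \neq \emptyset$.
We begin with $\Res$.

Fix $p$, and let $\Gamma_l$ be the set of the $2^{|S| - 1}$ clauses expressing $\sum_{i \in S} z_{p, i, l} = 0$.
The clauses of $\Gamma_0$ follow from the equations $z_{p, i, 0} = 0$ for $i \in S$.
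Since $\sum_{i \in S} (a_{p, i})_l = 0$, each clause of $\Gamma_l$ follows from $\Gamma_{l-1}$ and the equations for $z_{p, i, l}$ with $i \in S$.
Since $\sum_{i \in S} b_{p, i} = 1$, the clause
\[
	P_p := \bigvee_{i \in S} e_{p, i}
\]
follows from $\Gamma_n$ and the equations for $e_{p, i}$ with $i \in S$.
Each of these implications involves at most $2w + 1$ variables.
By Fact \ref{Fact}.1, all of $P_1, \ldots, P_t$ are derived with $O(t n 8^w)$ clauses.

It remains to refute a pigeonhole principle with $|S|$ holes, which we do as in \cite{BP}.
For $1 \leq p \leq |S| + 1$ and $T \subseteq S$ with $|T| = |S| - p + 1$, we derive
\[
	D_{p, T} := \bigvee_{p' \leq p} \ \bigvee_{i \in T} e_{p', i}
\]
by induction on $p$.
The clause $D_{1, S}$ is $P_1$.
Let $p \leq |S|$ and $|T| = |S| - p$.
For each $i \in S \setminus T$, resolve $D_{p, T \cup \{i\}}$ successively with $\neg e_{p', i} \lor \neg e_{p+1, i}$ for $p' \leq p$.
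This gives
\[
	\neg e_{p+1, i} \lor \bigvee_{p' \leq p} \ \bigvee_{i' \in T} e_{p', i'}.
\]
Resolving $P_{p+1}$ with these clauses gives $D_{p+1, T}$.
The clause $P_{p+1}$ is available because $p + 1 \leq w + 1 = t$.
Finally, $D_{|S| + 1, \emptyset}$ is the empty clause.
This part uses $O(w^2 2^w)$ clauses.
When $w = \lceil \log_2 u \rceil$, we have $2^w \leq 2u$, and the whole refutation has length $u^{O(1)}$.

In Frege, we write sums over $S$ as formulas of size $O(w^2)$ along a balanced binary tree with leaf set $S$.
For each node, with leaves $T$ below it, we prove
\[
	\sum_{i \in T} z_{p, i, l} = \sum_{i \in T} z_{p, i, l-1} + \Bigl( \sum_{i \in T} (a_{p, i})_l \Bigr) x_l,
\]
where the coefficient of $x_l$ is a constant.
The step from two children to their parent is an instance of a tautology of constant size.
At the root the coefficient is $0$, so we obtain $\sum_{i \in S} z_{p, i, l} = 0$ successively for all $l$.
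The same induction along the tree gives $\sum_{i \in S} e_{p, i} = 1$, and then $P_p$.
Fact \ref{Fact}.4 completes the refutation.
\end{proof}

\begin{cl}\label{Cl:E}
If $E \in \NP$ contains no satisfiable CNF, then $\Pr_I[F_I \in E] \to 0$.
\end{cl}
\begin{proof}
Let $(A, b)$ be an instance of noisy linear equations, and index its $tm$ equations by the pairs $(p, i)$.
For $\delta \in \Z_m$, let $I_\delta$ be the array whose entry $(p, i)$ is the equation of $(A, b)$ with index $(p, i + \delta p)$.
Define
\[
	E' := \{(A, b) \mid F_{I_\delta} \in E\ \text{for at least}\ u^4\ \text{values of}\ \delta\}.
\]
Then $E' \in \NP$.

Suppose that $x$ violates at most $u^2$ equations of $(A, b)$.
Two distinct equations, with indices $(p, i)$ and $(p', i')$, lie in the same column of $I_\delta$ exactly when $i - \delta p = i' - \delta p'$ in $\Z_m$.
If $p = p'$, this never happens.
If $p \neq p'$, it happens for exactly one $\delta$, because $m$ is a prime greater than $t$.
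So there are fewer than $u^4$ values of $\delta$ for which some column of $I_\delta$ contains two violated equations.
For every other $\delta$, the array $I_\delta$ is consistent, and hence $F_{I_\delta} \notin E$.
Thus $E'$ contains no solvable instance.

If $(A, b)$ is uniformly random, then so is each $I_\delta$.
Computing the expected number of $\delta$ with $F_{I_\delta} \in E$, we get
\[
	m \cdot \Pr[F_I \in E] \leq m \cdot \Pr[(A, b) \in E'] + u^4.
\]
Hence $\Pr[F_I \in E] \leq \Pr[(A, b) \in E'] + 1/u$, which tends to $0$ by $\Dec(w)$.
\end{proof}

\begin{cl}\label{Cl:O}
If $O \in \NP$ contains no $F_I$ with $I$ contradictory, then $\Pr_I[F_I \in O] \to 0$.
\end{cl}
\begin{proof}
Identify $I$ with the $r \times m$ matrix whose $i$-th column is the concatenation of the vectors $(a_{p, i}, b_{p, i})$ for $p = 1, \ldots, t$.
Let $\tau \in \F^r$ be the concatenation of $t$ copies of $(0, \ldots, 0, 1) \in \F^{n+1}$.
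Then $I$ is contradictory if and only if $\tau$ is a sum of at most $w$ distinct columns of $I$.

For each nonzero $\sigma \in \F^r$, compute in polynomial time an invertible matrix $L_\sigma$ with $L_\sigma \sigma = \tau$.
Define
\[
	O' := \{(H, \sigma) \mid \sigma \neq 0\ \text{and}\ F_{L_\sigma H} \in O\}.
\]
Then $O' \in \NP$.
If $\sigma \neq 0$ and $(H, \sigma)$ is solvable, then $L_\sigma H$ is contradictory.
So $O'$ contains no solvable instance.
For each fixed $\sigma \neq 0$, the matrix $L_\sigma H$ is uniformly random when $H$ is.
Therefore
\[
	(1 - 2^{-r}) \cdot \Pr[F_I \in O] = \Pr[(H, \sigma) \in O'],
\]
which tends to $0$ by $\Dec(w)$.
\end{proof}

We can now prove the theorem.
By Claim \ref{Cl:easy}, the simulation, and $|F_I| \geq u$, there is a $c$ such that $F_I$ is $c$-easy for $R$ whenever $I$ is contradictory.
We may take $c$ to be at least a reflection exponent of $R$.
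Let $j \geq c$, and let $E_j$ and $O_j$ be as in Proposition \ref{Prop:EO}.
Claim \ref{Cl:E} applies to $E_j$, and Claim \ref{Cl:O} applies to $O_j$.
So $F_I \notin E_j \cup O_j$ with probability tending to $1$, and every such $F_I$ is $(c, j)$-hard.
\end{proof}

\begin{cor}\label{Cor:main}
Under either supposition of Theorem \ref{Thm:main}, $R$ satisfies $\ILB$.
More precisely, there are $j_u \to \infty$ and, for all large $u$, $3$-CNFs $F_u$ of length between $u$ and $u^{O(1)}$ such that $F_u$ is $(c, j_u)$-hard.
In particular, each of $\Dec(\lceil \log_2 u \rceil)$ and $\Dec(\lfloor \sqrt{u} \rfloor)$ implies the Iterated Lower Bound Hypothesis for Frege and for Extended Frege.
\end{cor}
\begin{proof}
Let $j_u$ be the greatest $j \leq u$ for which some $F_I$ with parameter $u$ is $(c, j)$-hard.
By Theorem \ref{Thm:main}, $j_u$ is defined for all large $u$ and tends to infinity.
Now use Proposition \ref{Prop:read}.
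\end{proof}

\begin{cor}\label{Cor:respair}
If $\Dec(\lceil \log_2 u \rceil)$ is true, then the canonical pair of $\Res$ is not $\coNP$-separable.
\end{cor}
\begin{proof}
Claims \ref{Cl:easy}, \ref{Cl:E}, and \ref{Cl:O} do not involve $R$.
Take $a$ such that $\ell_\Res(F_I) \leq |F_I|^a$ for all contradictory $I$.
Suppose that $X' \supseteq X_\Res$ and $Y' \supseteq Y$ are disjoint $\coNP$ sets.
Then Claim \ref{Cl:E} applies to $\{F \mid (F, 1^{|F|^a}) \notin Y'\}$, and Claim \ref{Cl:O} applies to $\{F \mid (F, 1^{|F|^a}) \notin X'\}$.
But every CNF belongs to one of these two sets, a contradiction.
\end{proof}

\section{Failure of the hypothesis}\label{Sec:Fail}

In arithmetic, the second incompleteness theorem can be evaded by changing the provability predicate while keeping the set of theorems \cite{Ros, Fef}.
We do the same to the iterated lower bound formulas.
The new verifier for Resolution contains a hard formula in a branch that never accepts.
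It also rejects at once any CNF in which it detects such a branch.

\begin{thm}[The failure of the hypothesis]\label{Thm:fail}
There are a presentation of $\Res$ and a constant $c$ with the following property.
If $N^c \leq s(N) \leq 2^{N^{o(1)}}$, then for every sufficiently long CNF $F$, at least one of $\LB^2(F, s)$ and $\LB^3(F, s)$ is satisfiable.
If $\Res$ is weakly automatable, then the presentation can moreover be chosen reflective.
\end{thm}

\begin{proof}
We write $\PHP_M$ in the variables $v_2, \ldots, v_{M(M+1)+1}$, in a fixed order.
Let $\varepsilon$ and $M_0$ be as in Fact \ref{Fact}.3.
We say that $(G, s)$ \textit{passes the test} if setting $v_1 = 0$ in $G$ and carrying out unit propagation leaves exactly the clauses of $\PHP_M$, for some $M \geq M_0$ with $2^{\varepsilon M} \geq s$.
This is decidable in time polynomial in $|G| + s$.
By Fact \ref{Fact}.2 and \ref{Fact}.3, if $(G, s)$ passes the test, then $\ell_\Res(G) > s$.

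Fix any polynomial-time predicate $B(G, 1^s)$ such that
\begin{itemize}
	\item [(i)] if $(G, s)$ passes the test, then $B(G, 1^s)$ holds;
	\item [(ii)] if $B(G, 1^s)$ holds, then $\ell_\Res(G) > s$.
\end{itemize}
The test itself is such a predicate.
Let $B_{N, s}(x)$ be polynomial-time constructible circuits for $B$, and let $C_{N, s}$ be any presentation of $\Res$.

Given $s$, let $M$ be the greatest number with $M(M+1) \leq s$.
Let $P_s(y)$ be the circuit that evaluates $\PHP_M$ on $y_2, \ldots, y_{M(M+1)+1}$, with one OR gate for each clause and one AND gate on top.
If $M < 2$, let $P_s(y)$ be $y_1 \land \neg y_1$ instead.
Put $y'_1 := y_1$ and $y'_i := y_i \land y_1$ for $i \geq 2$, and define
\[
	C^*_{N, s}(x, y) := \neg B_{N, s}(x) \land \bigl( C_{N, s}(x, y') \lor P_s(y) \bigr).
\]

\begin{cl}
The circuits $C^*_{N, s}$ form a presentation of $\Res$.
\end{cl}
\begin{proof}
The circuit $P_s$ always outputs $0$.
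If $y_1 = 1$, then $y' = y$.
If $y_1 = 0$, then $C_{N, s}$ rejects both $(F, y)$ and $(F, y')$, because refutations begin with $1$.
So $C_{N, s}(F, y') = C_{N, s}(F, y)$ for every $y$.
Finally, if $B(F, 1^s)$ holds, then $C_{N, s}(F, y) = 0$ for all $y$ by (ii).
Hence $C^*_{N, s}(F, y) = C_{N, s}(F, y)$.
\end{proof}

For the rest of the proof, $\LB$ refers to this presentation.

\begin{cl}\label{Cl:B1}
There is a $c \geq 1$ such that $\ell_\Res(\LB(F, s)) \leq |\LB(F, s)|^c$ whenever $B(F, 1^s)$ holds.
\end{cl}
\begin{proof}
The unit clauses fix $x$.
Unit propagation then evaluates all gates of $B_{|F|, s}$ and finds that its output is $1$.
This conflicts with the unit clause for the output of $C^*_{|F|, s}$ and the defining clauses of that gate.
A refutation by unit propagation needs at most one resolution step for each occurrence of a literal.
\end{proof}

\begin{cl}\label{Cl:B0}
If $B(F, 1^s)$ fails and $M \geq 2$, then setting $v_1 = 0$ in $\LB(F, s)$ and carrying out unit propagation leaves exactly $\PHP_M$.
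\end{cl}
\begin{proof}
Recall that $v_1$ represents $y_1$.
Propagation fixes $x$ and sets every $y'_i$ to $0$.
It then evaluates all gates of $B_{|F|, s}$ and of $C_{|F|, s}$, both of which output $0$.
From the unit clause for the output, it sets the displayed disjunction to $1$, then the top gate of $P_s$, and then each OR gate of $P_s$.

Let $\rho$ be the resulting partial assignment.
It satisfies every clause of $\LB(F, s)$ except the long defining clauses of the OR gates of $P_s$.
These become the clauses of $\PHP_M$, each of which has at least two literals.
So propagation, in whatever order, derives the values in $\rho$ and no others.
\end{proof}

Now let $c$ be as in Claim \ref{Cl:B1}, let $s$ be a function as in the theorem, and let $F$ be sufficiently long.
Write $F_k := \LB^k(F, s)$ and $s_k := s(|F_k|)$.
We distinguish two cases.
\begin{itemize}
	\item Case 1: $B(F, 1^{s_0})$ holds. \\
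	By Claim \ref{Cl:B1}, $\ell_\Res(F_1) \leq |F_1|^c \leq s_1$.
	Hence $F_2$ is satisfiable.

	\item Case 2: $B(F, 1^{s_0})$ fails. \\
	By Claim \ref{Cl:B0}, the test reduces $F_1$ to $\PHP_M$ with $M > \sqrt{s_0} - 2$.
	Since $s_0 \geq |F|$, we have $|F| \leq |F_1| \leq s_0^e$ for a constant $e$.
	As $F$ is sufficiently long, $M \geq M_0$ and
	\[
		\log_2 s_1 \leq |F_1|^{1/(4e)} \leq s_0^{1/4} \leq \varepsilon M.
	\]
	So $(F_1, s_1)$ passes the test, and $B(F_1, 1^{s_1})$ holds by (i).
	By Claim \ref{Cl:B1}, $\ell_\Res(F_2) \leq |F_2|^c \leq s_2$.
	Hence $F_3$ is satisfiable.
\end{itemize}
This proves the first assertion.

Suppose that $\Res$ is weakly automatable.
Take $Z \in \Poly$ with $X_\Res \subseteq Z$ and $Z \cap Y = \emptyset$.
Let $B(G, 1^s)$ say that $(G, s)$ passes the test or $(G, 1^s) \notin Z$.
This predicate satisfies (i) and (ii), and it holds whenever $G$ is satisfiable.
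By Claim \ref{Cl:B1}, the resulting presentation is reflective.
\end{proof}

For this presentation, the third iterates already fail to be valid lower bounds, or the second ones do, for all large polynomial thresholds and all superpolynomial thresholds up to $2^{N^{o(1)}}$.
By Proposition \ref{Prop:read}, it does not satisfy $\ILB$.
On the other hand, its refutations are exactly those of Resolution.
So it is not polynomially bounded, and it has all the simulation and closure properties that Resolution has.
There is no conflict with the positive result for Resolution in \cite{ST}, which concerns a particular encoding.

\begin{cor}
Each of the following statements implies the next.
\begin{enumerate}
	\item $\Dec(\lceil \log_2 u \rceil)$ is true.
	\item The canonical pair of $\Res$ is not $\coNP$-separable.
	\item Every reflective proof system that simulates $\Res$ and is not polynomially bounded satisfies $\ILB$.
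	\item The canonical pair of $\Res$ is not $\Poly$-separable.
\end{enumerate}
If the word ``reflective'' is removed from statement 3, then it is false.
\end{cor}
\begin{proof}
Use Corollary \ref{Cor:respair}, Corollary \ref{Cor:pair}.1, and Theorem \ref{Thm:fail}.
\end{proof}

\appendix

\section{Appendix: Systems that do not prove their own consistency}\label{Sec:Con}

Weak systems need not be reflective.
We show that reflectivity can be replaced by two derivability conditions.
Let $\emptyset$ be the CNF with no clauses, which is satisfiable, and put $\Con(s) := \LB(\emptyset, s)$.
We call a proof system \textit{regular} if there is an integer $a \geq 1$ such that the following hold for all $F$ and $s$.
\begin{description}
	\item [$\mathbf{C1}$:] If $s' \geq (|F| + s)^a$ and $G = \LB(F, s')$, then $\ell(\Con(s)) \leq (\ell(G) + |G|)^a$.
	\item [$\mathbf{C2}$:] If $F$ is satisfiable and $s' = (|F| + s)^a$, then $\ell(\LB(F, s)) \leq (\ell(\Con(s')) + s')^a$.
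\end{description}
Condition $\mathbf{C1}$ says that the system can use the fact that a refutation of $\emptyset$ refutes every CNF.
Condition $\mathbf{C2}$ says that it can use the fact that a satisfying assignment turns a refutation of $F$ into one of $\emptyset$.
We do not verify these conditions for particular weak systems here.

\begin{thm}\label{Thm:reg}
Every regular proof system is reflective or satisfies $\ILB$.
\end{thm}
\begin{proof}
If there is a $d$ such that $\ell(\Con(s)) \leq s^d$ for all $s \geq 2$, then the system is reflective by $\mathbf{C2}$ and $\mathbf{L3}$.
Suppose that there is no such $d$.
Let $c := 2a$ and $j \geq c$.
By $\mathbf{L1}$, there is an $e$ such that, for all $s \geq 2$, every $(c, j)$-iterate of $\Con(s)$ of depth at most $j$ has length at most $s^e$.
Choose $s \geq 2$ with
\[
	\ell(\Con(s)) > s^{a(ej + 1)}.
\]
We show that $\Con(s)$ is $(c, j)$-hard, by induction on the depth of the iterate.

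The CNF $\Con(s)$ is unsatisfiable, and $\ell(\Con(s)) > s^{ej} \geq |\Con(s)|^j$.
Let $G = \LB(F, s')$ be an iterate of positive depth at most $j$, where $F$ is the preceding iterate and $|F|^c \leq s' \leq |F|^j$.
By the induction hypothesis $\ell(F) > s'$, so $G$ is unsatisfiable.
By $\mathbf{L3}$ we have $|F| \geq s$, and hence $s' \geq |F|^{2a} \geq (|F| + s)^a$.
If $\ell(G) \leq |G|^j$, then $\mathbf{C1}$ gives
\[
	\ell(\Con(s)) \leq (s^{ej} + s^e)^a \leq s^{a(ej + 1)},
\]
contrary to the choice of $s$.
Hence $\ell(G) > |G|^j$.
\end{proof}

Together with Corollary \ref{Cor:pair}.1 and Corollary \ref{Cor:respair}, this gives the following.

\begin{cor}
If the canonical pair of $\Res$ is not $\coNP$-separable, and in particular if $\Dec(\lceil \log_2 u \rceil)$ is true, then every regular proof system that simulates $\Res$ satisfies $\ILB$.
\end{cor}

\end{document}
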